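\documentclass[pre,preprint,amsmath]{revtex4}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Macroscopic chaos in the Kuramoto model with constant coupling and a unimodal frequency distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the infinite Kuramoto network, with constant sinusoidal coupling and no phase lag, can have a chaotic mean field when the distribution of natural frequencies has a single peak. The attractor persists under changes of the parameters and has any prescribed number of uniformly expanding directions. The distribution can be arbitrarily close to a Lorentzian, and the coupling arbitrarily close to the classical threshold. Chaos also occurs for a symmetric unimodal distribution with any phase lag $0<|\alpha|<\pi/2$, and for a symmetric bimodal distribution with no lag.
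\end{abstract}

\maketitle

The standard picture of synchronization is that of a population of phase oscillators whose mean field either vanishes or rotates steadily. It is based on frequency distributions that are symmetric and single-peaked, and on coupling without a phase lag. Known examples of a chaotic mean field depart substantially from this setting, through external modulation, several populations, several peaks, or more elaborate interactions. Here we show that none of these is needed. Fine structure on the flank of a single peak is enough to generate macroscopic chaos of arbitrarily high dimension.

\section{Introduction}

In the Kuramoto model \cite{Kuramoto84}, a symmetric unimodal frequency density $g$ leads to a simple bifurcation diagram. Incoherence is stable below a critical coupling, and a stable partially locked state exists above it \cite{MS07,DF18}. For rational $g$, the method of Ott and Antonsen (OA) \cite{OA08,OA09} reduces the infinite network to finitely many differential equations, and this has made it possible to search for richer behavior.

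So and Barreto \cite{SB11} asked what the minimum requirements are for attracting macroscopic chaos in a heterogeneous network of simple phase oscillators. They found chaos numerically for two equal Lorentzian peaks and a time-periodic coupling strength. It has also been found in alternately synchronized ensembles \cite{KPR10}, in two populations with different couplings and phase lags \cite{BPM18}, and in a model with higher-order interactions \cite{LP22}. In the autonomous Kuramoto model itself, chaos has been reported for three or more peaks \cite{Cheng17,SG19}. The evidence in these studies is numerical.

Fewer peaks have been thought insufficient. Ref.~\cite{SB11} excludes chaos for an autonomous symmetric bimodal network, on the basis of the planar reduction for two equal Lorentzians \cite{Martens09}. Smith and Gottwald \cite{SG19} exclude it for two peaks within a collective-coordinate approximation. For a single peak, a phase lag is known to produce unusual synchronization transitions \cite{OW12,OW16}, and asymmetry of $g$ can play a role similar to a lag \cite{Terada17}. We know of no previous example, numerical or rigorous, of macroscopic chaos in these single-peak models.

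Can one peak suffice? We prove that it can. In fact, chaos becomes possible as soon as any one of the three classical assumptions (symmetry, a single peak, zero lag) is dropped. One of our steps follows the method of realization of vector fields, due to Pol\'a\v{c}ik \cite{Polacik91} and applied to slow--fast networks by Vakulenko and Radulescu \cite{VR11}. The main new difficulty is to gain enough control of the dynamics while $g$ remains monotone on each side of its peak.

\section{Formulation}

\subsection{The Model}

We study the limit $N\to\infty$ of
\begin{equation}
\dot\theta_i=\omega_i+\frac KN\sum_{j=1}^N\sin(\theta_j-\theta_i-\alpha),
\end{equation}
where $K>0$ and $\alpha$ are constants. The classical model has $\alpha=0$. The distribution $F(\theta,\omega,t)$, with frequency marginal $g$, obeys
\begin{equation}\label{pde}
\partial_tF+\partial_\theta\big[(\omega+2\im(ue^{-i\theta}))F\big]=0,\qquad
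u=\frac K2e^{-i\alpha}z,\qquad z=\iint e^{i\theta}F\,d\theta\,d\omega .
\end{equation}
We use rational densities
\begin{equation}\label{g}
g(\omega)=\frac1\pi\re\sum_j\frac{p_j}{\mu_j+i\omega},\qquad \re\mu_j>0 .
\end{equation}
We call the distinct numbers $\mu_j$ poles and the complex numbers $p_j$ weights. The mass $P=\sum p_j$ is real and positive. During the construction we allow $P\ne1$, and the probability density is then $g/P$.

We say that $g$ is \emph{unimodal} with peak $\omega_0$ if
\begin{equation}\label{uni}
-\frac{g'(\omega)}{\omega-\omega_0}\ge\frac{\text{const}}{(1+\omega^2)^2}>0\qquad(\omega\ne\omega_0).
\end{equation}
Such a $g$ is positive, and its only critical point is a nondegenerate maximum.

Reflection about $\omega_0$ sends $(\mu,p)$ to its \emph{mirror image} $(\bar\mu-2i\omega_0,\bar p)$. A pole and its mirror image together contribute
\begin{equation}\label{mirror}
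\frac1\pi\re\frac{2p\,(\mu+i\omega_0)}{(\mu+i\omega_0)^2+(\omega-\omega_0)^2}
\end{equation}
to $g$. Thus, if we add such pairs with bounded poles and small $\sum|p|$, condition (\ref{uni}) needs checking only near the frequencies $-\im\mu$.

\subsection{OA Reduction}

Following Ref.~\cite{OA08}, let the phases at each $\omega$ be distributed by the Poisson kernel with first moment $a(\omega,t)$, where $a$ is analytic and bounded by one for $\im\omega>0$. Then
\begin{equation}\label{ric}
\partial_ta=i\omega a+u-\bar u a^2 .
\end{equation}
By residues, $Pz=\sum p_ja_j$ with $a_j=a(i\mu_j,t)$. Hence
\begin{equation}\label{oa}
\dot a_j=-\mu_ja_j+u-\bar ua_j^2,\qquad \kappa u=\sum_jp_ja_j,\qquad \kappa=\frac{2P}{K}e^{i\alpha}.
\end{equation}
Choosing $\kappa$ is the same as choosing $K$ and $\alpha$.

\subsection{Chaotic Attractors and the Main Result}

Let $\Lambda$ be a compact invariant set of a flow $\phi^t$ that uniformly attracts a neighborhood of itself. We call $\Lambda$ a \emph{$k$-chaotic attractor} if over $\Lambda$ there is a continuous invariant splitting $E^u\oplus E^c$, with $\dim E^u=k$, such that
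\begin{equation}\label{split}
|D\phi^tv|\ge C^{-1}e^{\Gamma_1t}|v|\quad(v\in E^u),\qquad
|D\phi^tv|\le Ce^{\Gamma_2t}|v|\quad(v\in E^c)
\end{equation}
for $t\ge0$ and constants $C$ and $\Gamma_1>\Gamma_2>0$.

Every invariant measure on such a set has at least $k$ positive Lyapunov exponents, so $\Lambda$ contains no stable periodic orbit. The topological entropy is positive, because unstable discs grow exponentially in volume \cite{Yomdin87}. A product of $k$ suspensions of the Smale--Williams solenoid \cite{KH95} is an example. For Eq.~(\ref{oa}), the property is unaffected by rescaling time or by passing to a rotating frame.

\begin{theorem}
Let $k\ge1$. In each of the following cases there are a probability density $g$ of the form (\ref{g}) and a constant $K>0$ for which Eq.~(\ref{oa}) has a chaotic attractor $\Lambda$ in the polydisc $|a_j|<1$.
\begin{enumerate}
\item[(A)] $\alpha=0$, $g$ is unimodal, and $\Lambda$ is $k$-chaotic. Moreover, $g$ can be taken arbitrarily close to $1/[\pi(1+\omega^2)]$, uniformly and in $L^1$, with $K$ arbitrarily close to the threshold value $2$.
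\item[(B)] $\alpha$ is any given number with $0<|\alpha|<\pi/2$, $g$ is even and unimodal, and $\Lambda$ is $k$-chaotic.
\item[(C)] $\alpha=0$, $g$ is even with exactly two peaks, and $\Lambda$ is $2k$-chaotic.
\end{enumerate}
The attractor persists under small changes of $K$, $\alpha$, the poles and the weights. Different orbits in $\Lambda$ have different mean fields $z(t)$, and each is the mean field of a solution of Eq.~(\ref{pde}). Finally, among initial densities with marginal $g$, there is a nonempty $L^1$-open set for which $z(t)=\sum p_ja_j(t)+o(1)$, where $(a_j(t))$ solves Eq.~(\ref{oa}) up to an error $o(1)$ and approaches $\Lambda$.
\end{theorem}

The statements about Eq.~(\ref{pde}) are proved in the Appendix. So is the following consequence of standard perturbation theory, which we use repeatedly.

\begin{lemma}
Suppose that $\dot x=f_0(x)$ has a $k$-chaotic attractor $\Lambda_0$. Then so does each of the following smooth systems, for small $\eps>0$ where $\eps$ appears.
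\begin{enumerate}
\item[(a)] Any system sufficiently $C^1$-close to $f_0$ near $\Lambda_0$.
\item[(b)] $\dot x=f_0(x)$, $\dot\vartheta=S(x)$, with $\vartheta$ on a torus.
\item[(c)] $\dot x=f(x,y,\eps)$, $\eps\dot y=G(x,y,\eps)$. Here $G(x,y_0(x),0)=0$, the matrix $\partial_yG$ is stable at these points, and $f_0(x)=f(x,y_0(x),0)$.
\item[(d)] $\dot Y=BY+\eps f(Y,\eps)$. Here the eigenvalues of $B$ are stable, or imaginary and semisimple. With $\Pi$ the spectral projection for the imaginary ones, $f_0(x)$ is the time average of $e^{-Bt}\Pi f(e^{Bt}x,0)$ on the range of $\Pi$.
\end{enumerate}
In (a), (c) and (d), the new attractor lies arbitrarily close to $\Lambda_0$, lifted to the graph of $y_0$ in case (c).
\end{lemma}

\subsection{The Partially Locked State}

For $\re\mu>0$, let $A(\mu)$ be the root of $1-A^2=\mu A$ in the unit disc. It has $\re A>0$. Put $s(\mu)=\mu+2A=A+1/A$. Both functions continue analytically across $\mu=-i\omega$ for $|\omega|>2$.

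Until Sec.~\ref{lag} we always choose $\kappa=\sum p_jA(\mu_j)$. Then $u=1$, $a_j=A_j\equiv A(\mu_j)$ is an equilibrium of Eq.~(\ref{oa}). Its linearization is
\[
\delta\dot a_j=-s_j\,\delta a_j+\delta u-A_j^2\,\delta\bar u,\qquad s_j=s(\mu_j).
\]
Define
\begin{equation}\label{E}
J_n(\lambda)=\sum_j\frac{p_jA_j^n}{\lambda+s_j},\qquad J_n^*(\lambda)=\overline{J_n(\bar\lambda)},\qquad
E=\lambda J_1J_1^*+J_1J_2^*+J_2J_1^* .
\end{equation}
Since $A_js_j=1+A_j^2$, we have $\kappa-J_0=\lambda J_1+J_2$. A mode $e^{\lambda t}$ therefore satisfies $(\lambda J_1+J_2)\delta u+J_2\,\delta\bar u=0$ and the starred equation with $\delta u$ and $\delta\bar u$ exchanged. The characteristic polynomial is
\[
|\kappa|^{-2}\lambda E(\lambda)\prod_j(\lambda+s_j)(\lambda+\bar s_j).
\]
This is a form of the usual stability determinant \cite{MS07,OW12,DF18}. The factor $\lambda$ comes from the phase symmetry.

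A mode of frequency $\nu>0$ resonates with \emph{two} groups of drifting oscillators, those near $\omega=\pm\omega_1$. We write
\[
\omega_1=\sqrt{4+\nu^2},\qquad \sigma=\omega_1/\nu,\qquad h=A(-i\omega_1)=i(\omega_1-\nu)/2,
\]
so that $s(-i\omega_1)=-i\nu$, $s'(-i\omega_1)=\sigma$ and $h(h+i\nu)=-1$. By the last identity, increasing $J_n(i\nu)$ by $h^n\delta$ for $n=1,2$ increases $E(i\nu)$ by $W_+\delta$. The same change in $J_n^*(i\nu)$ increases it by $W_-\delta$. Here
\begin{equation}
W_+=hJ_2^*(i\nu)-J_1^*(i\nu),\qquad W_-=hJ_2(i\nu)-J_1(i\nu).
\end{equation}

\section{Macroscopic Dynamics from a Unimodal Network}

We first use a phase lag to produce a Hopf point with a symmetric unimodal density. We then add fine structure at the two resonances and show that it can create chaos without creating a second peak. The lag is removed at the end. The small parameters in different steps are unrelated, and each is chosen after everything before it has been fixed.

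\subsection{A Hopf Point}

\begin{proposition}\label{hopf}
Let $\pi/4<\varphi<\pi/2$. There are $\nu>0$ and a unimodal density $g_1$, symmetric about its peak $\omega_0<-\omega_1$, with the following properties. The only zeros of $E$ in $\re\lambda\ge0$ are simple zeros at $\pm i\nu$. The numbers $W_\pm$ are nonzero, and $W_+/W_-$ is not a negative real number. Finally, $\arg\kappa$ is as close to $-\varphi$ as we wish.
\end{proposition}

\begin{proof}
Start with the Lorentzian $p_0=1$, $\mu_0=1/b-b$, where $b=\rho e^{-i\varphi}$ and $\rho$ is small. Its peak is at $\omega_0=-(\rho+1/\rho)\sin\varphi$, and $A(\mu_0)=b$. Thus
\[
J_n^0=\frac{b^n}{\lambda+b+1/b},\qquad E^0=J_1^0J_1^{0*}\,(\lambda+2\re b).
\]
Let $\nu=\beta\rho$ and $\tau=\hat\tau\rho^3$, where $(\beta,\hat\tau)$ ranges over a compact rectangle of positive numbers, specified below. We fix $\rho$ and then let $c\to0$, with $\ell=\exp(-\sigma\tau/c)$.

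Add the poles $r-i\omega_1$, $\ell\le r\le1$, with weights $-ic\,dr$, together with their mirror images. For each $c$, integrals over $r$ are to be replaced by Riemann sums, fine enough that the estimates below remain valid. The poles $r-i\omega_1$ contribute the small downward step
\[
-\frac c\pi\Big[\arctan\frac{\omega-\omega_1}{\ell}-\arctan(\omega-\omega_1)\Big]
\]
to the density. Its derivative is at most $c/\pi$. By Eq.~(\ref{mirror}), the total density $g_1$ is unimodal for small $c$. Also $\kappa=b+O(c)$.

Let $\re\lambda\ge0$ and $w=\lambda-i\nu$. We have $s(r-i\omega_1)=-i\nu+\sigma r+O(r^2)$ and $\re s\ge r$, so $|\lambda+s|\ge\text{const}\,(|w|+r)$. Integrating over $r$, we find that for $|w|\le1$ the step changes $J_n$ and its derivative by
\begin{equation}\label{dJ}
\delta J_n=\frac{ich^n}{\sigma}\log(w+\sigma\ell)+O(c),\qquad
\delta J_n'=\frac{ich^n}{\sigma(w+\sigma\ell)}+O(1).
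\end{equation}
The mirrored step obeys the same estimates at its own singular point $-i\nu'$, where $\nu'^2=(2\omega_0-\omega_1)^2-4$. The starred functions are singular at $-i\nu$ and $i\nu'$.

\emph{Away from the singular points.} At distance at least $c^2$ from $\pm i\nu$ and $\pm i\nu'$, all changes are $O(c\log(1/c))/(1+|\lambda|)$. Hence $E/E^0\to1$ uniformly, and $E\ne0$ there.

\emph{Near $\pm i\nu'$.} Here $|\lambda|$ is of order $1/\rho$, so $J_n^0$ and $J_n^{0*}$ are of order $\rho^{n+1}$. At the mirrored step, $h$ is replaced by a number of size $O(\rho)$, and $\sigma$ by a number larger than one. Since $c\log(1/\ell)=\sigma\tau=O(\rho^2)$, the changes in $J_n$ and $J_n^*$ are $O(\rho^{n+2})$. Therefore $E=J_1J_1^*(\lambda+O(\rho))\ne0$.

\emph{At $i\nu$.} Equation (\ref{dJ}) gives $\delta J_n=-i\tau h^n+O(c)$, while $J_n^*=J_n^{0*}+O(c)$. Using $h(h+i\nu)=-1$, we obtain
\[
E(i\nu)=iJ_1^{0*}(1-h\bar b)(\tau-\tau_0)+O(c),\qquad
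\tau_0=\frac{ib\,(i\nu+2\re b)}{(i\nu+b+1/b)(1-h\bar b)} .
\]
As $\rho\to0$,
\[
\tau_0/\rho^3\to e^{-i\psi}(2\cos\varphi+i\beta),\qquad \psi=2\varphi-\pi/2\in(0,\pi/2).
\]
The real part of this limit is positive. Its imaginary part changes sign at $\beta_0=2\cos\varphi\tan\psi$. Take $\beta\in[\beta_0/2,2\beta_0]$, and let the interval for $\hat\tau$ contain all the corresponding real parts in its interior. Then $\re(\tau-\tau_0)$ has opposite signs on one pair of opposite sides of the rectangle, and $\im(\tau-\tau_0)$ has opposite signs on the other pair. The $O(c)$ term does not change these signs. By the Poincar\'e--Miranda theorem, $E(i\nu)=0$ at some point of the rectangle. There
\[
W_+=-\bar b^2(1+O(\rho)),\qquad W_-=-b^2(1+O(\rho)).
\]
So $W_+/W_-$ is close to $e^{4i\varphi}$, and $\pi<4\varphi<2\pi$.

\emph{Near $i\nu$.} For $|w|\le c^2$, Eq.~(\ref{dJ}) gives
\[
E'(\lambda)=\frac{icW_+}{\sigma(w+\sigma\ell)}\,(1+o(1)).
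\]
Along any segment from $w=0$ into the closed right half-plane, $\arg(w+\sigma\ell)$ varies by less than $\pi/2$. The integral of $E'$ along the segment therefore cannot vanish. Thus $i\nu$ is a simple zero and the only one in this half-disc. The point $-i\nu$ follows from $E(\bar\lambda)=\overline{E(\lambda)}$.
\end{proof}

\subsection{The Equations Near Resonance}

Fix $g_1$, and write $E'$ for $E'(i\nu)$. Given two finite sums
\[
G_\pm(\zeta)=\sum_{j\in\pm}\frac{q_j}{\zeta+m_j},\qquad \re m_j>0,
\]
we add to $g_1$ two groups of poles,
\begin{equation}\label{narrow}
(\mu_j,p_j)=\Big(-i\omega_1+\frac{\eps m_j}{\sigma},\,\eps^2q_j\Big)\ \ (j\in+),\qquad
(\mu_j,p_j)=\Big(i\omega_1+\frac{\eps\bar m_j}{\sigma},\,\eps^2\bar q_j\Big)\ \ (j\in-),
\end{equation}
and their mirror images.

\begin{proposition}\label{local}
There is a number $\chi>0$, depending only on $g_1$, with the following property. Put $w_j=W_\pm q_j/E'$ for $j\in\pm$. Put $\chi_j=1$ for $j\in+$ and $\chi_j=\chi$ for $j\in-$. Suppose that
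\begin{equation}\label{loc}
\dot x=-\sum_jw_jy_j,\qquad \dot y_j=-m_jy_j+x-\chi_j\bar xy_j^2
\end{equation}
has a $k$-chaotic attractor on which $\chi_j|y_j|^2<1$ for all $j$. Then, for small $\eps$, Eq.~(\ref{oa}) has a $k$-chaotic attractor in the open polydisc.
\end{proposition}

\begin{proof}
We remove the phase symmetry by passing to the frame in which $\arg a_0=\arg b$. This adds a term $-i\Omega a_j$ to each equation, where the real function $\Omega$ of the state vanishes at the equilibrium. The original system is a circle extension of this one, so by Lemma (b) it suffices to treat the latter.

Let $\eps V$ be the deviation from equilibrium of the variables that belong to $g_1$. The new weights are $O(\eps^2)$. Hence $u-1$ and $\Omega$ are $\eps$ times real-linear functions of $V$, up to $O(\eps^2)$, and
\[
\dot V=B_1V+\eps\Big[Q_2(V)+\mathcal L\Big(\eps^{-2}\sum_{\rm new}p_ja_j\Big)\Big]+O(\eps^2).
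\]
Here $Q_2$ is quadratic and $\mathcal L$ is real-affine. By Proposition \ref{hopf}, $B_1$ is stable except for simple eigenvalues $\pm i\nu$. Let $x$ be the complex coordinate of $V$ for the eigenvalue $i\nu$.

For $j\in+$ put $v_j=(a_j-h)/(1-\bar ha_j)$. For $j\in-$ use the same formula with $\bar a_j$ in place of $a_j$. Apart from the term containing $m_j$, the equation for $a_j$ generates automorphisms of the disc. It keeps this form in the coordinate $v_j$:
\[
\dot v_j=i\nu v_j+\eps\Big[iL_0(V)v_j+L_1(V)-\overline{L_1(V)}\,v_j^2-\frac{m_j}{\sigma}\,\frac{(v_j+h)(1+\bar hv_j)}{1-|h|^2}\Big]+O(\eps^2).
\]
The real-linear functions $L_0$ (real-valued) and $L_1$ depend only on the group. The mirrored poles satisfy equations of the same form. Their rotation frequencies exceed $\nu$ in modulus, because $|2\omega_0\pm\omega_1|>\omega_1$.

The system now has the form of Lemma (d), and we average it. The quadratic term $Q_2$ drops out. The mirrored variables resonate with nothing, so they decouple and decay linearly. For the others, $a_j$ or $\bar a_j$ is holomorphic in $v_j$, and only the linear term contributes to $\dot x$. Since $(1+|h|^2)/(1-|h|^2)=\sigma$, the result is
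\[
\dot x=\sum_\pm\sum_{j\in\pm}e_\pm q_jv_j,\qquad
\dot v_j=-m_jv_j+f_\pm x-\bar f_\pm\bar xv_j^2 ,
\]
with constants $e_\pm$ and $f_\pm$ that depend only on $g_1$.

To identify these constants, take a single pole in one group. The eigenvalues near $i\nu$ are then $i\nu+\eps\zeta+o(\eps)$, where $\zeta(\zeta+m)=e_\pm f_\pm q$. On the other hand, Eq.~(\ref{E}) shows that the perturbed function $E$ satisfies
\[
E(i\nu+\eps\zeta)=\eps\Big[E'\zeta+\frac{W_\pm q}{\zeta+m}\Big]+O(\eps^2).
\]
Hence $e_\pm f_\pm=-W_\pm/E'\ne0$. Setting $v_j=f_\pm y_j/|f_+|$ and replacing $x$ by $x/|f_+|$ gives Eq.~(\ref{loc}) with $\chi=|f_-/f_+|^2$. The condition $\chi_j|y_j|^2<1$ means $|v_j|<1$, that is, $|a_j|<1$. Lemma (d) completes the proof.
\end{proof}

\subsection{Chaos Near Resonance}

The eigenvalues of Eq.~(\ref{loc}) at the origin are the zeros of
\begin{equation}\label{D}
D(\zeta)=\zeta+\sum_j\frac{w_j}{\zeta+m_j},
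\end{equation}
possibly together with some of the numbers $-m_j$. By a \emph{cancelling pair} we mean two variables with a common real $m>0$ and with $(w_j,\chi_j)$ equal to $(w,1)$ and $(-w,\chi)$. Such a pair does not change $D$. These pairs will be used to restore unimodality.

\begin{proposition}\label{design}
For every $k$ there is a function $D$ of the form (\ref{D}) with the following property. Take the corresponding system (\ref{loc}) with all $\chi_j=1$, and append any cancelling pairs for which $\sum|w|/m^3$ is sufficiently small. Then arbitrarily small changes of the original $w_j$ produce $k$-chaotic attractors arbitrarily close to the origin.
\end{proposition}

\begin{proof}
\emph{Step 1: an amplitude network.} We claim that for suitable $n$ and real coefficients, the system
\begin{equation}\label{net}
\dot r_l=r_l\Big(\gamma_l+c_lr_l^2+\sum_{j\ne l}C_{lj}r_j^4\Big),\qquad l=1,\dots,n,
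\end{equation}
has a $k$-chaotic attractor in the region $r_l>0$.

Embed any $k$-chaotic attractor in the positive orthant of some $\mathbb R^d$, with contraction in the normal directions. By polynomial approximation in $C^1$ and Lemma (a), we may assume that its equations are $\dot R_l=4R_lP_l(R)$ with polynomials $P_l$. We represent $R_l$ by $r_l^4$ for $l\le d$.

If $U$ is an affine combination of the fourth powers of existing variables, we can add a fast variable obeying
\[
\eps\dot r=r(\gamma+U-r^2),
\]
with $\gamma$ so large that $\gamma+U>0$ on the region of interest. At its stable equilibrium, $r^4=(\gamma+U)^2$. The functions of $R$ that can be obtained as such affine combinations thus form a vector space that is closed under squaring. It therefore contains all polynomials. The identity $2U=(\gamma+1+U)^2-(\gamma+U)^2-2\gamma-1$ lets us write each $P_l$ using only constants and fast variables, so no term with $j=l$ is needed. The fast Jacobian is triangular with negative diagonal. Lemma (c) proves the claim.

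\emph{Step 2: the averaged equations.} Suppose that $D$ has a set $Z$ of simple zeros on the imaginary axis, and that all its other zeros are stable. Move each $\lambda\in Z$ to $\lambda+\eps\gamma_\lambda$, and move one stable zero so that the sum of the zeros is unchanged. This preserves the form (\ref{D}) and changes the $w_j$ by $O(\eps)$. After scaling $x$ and $y_j$ by $\sqrt\eps$, Eq.~(\ref{loc}) has the form of Lemma (d).

The eigenvector for $\lambda\in Z$ is $x=1$, $y_j=1/(\lambda+m_j)$. The corresponding coordinate is
\[
X_\lambda=\frac1{D'(\lambda)}\Big(x-\sum_j\frac{w_jy_j}{\lambda+m_j}\Big).
\]
When all $\chi_j=1$, the averaged system is therefore
\begin{equation}\label{avg}
\dot X_\lambda=\gamma_\lambda X_\lambda+\sum_{\lambda_1+\lambda_2-\lambda_3=\lambda}
\frac{D[\lambda,\lambda_1,\lambda_2]}{D'(\lambda)}\,X_{\lambda_1}X_{\lambda_2}\bar X_{\lambda_3},
\end{equation}
where
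\[
D[\lambda,\lambda_1,\lambda_2]=\sum_j\frac{w_j}{(\lambda+m_j)(\lambda_1+m_j)(\lambda_2+m_j)}
\]
is the second divided difference of $D$. Cancelling pairs add only stable eigenvalues, and they change each of these sums by at most $|1-\chi|\sum|w|/m^3$. By Lemmas (a) and (d), it is enough to find a $k$-chaotic attractor of Eq.~(\ref{avg}).

Because $D$ vanishes on $Z$, the divided difference is zero when its three arguments are distinct. For $\lambda_1\ne\lambda$, the remaining values are
\[
D[\lambda,\lambda,\lambda]=\frac{D''(\lambda)}2,\qquad
D[\lambda,\lambda,\lambda_1]=\frac{D'(\lambda)}{\lambda-\lambda_1},\qquad
D[\lambda,\lambda_1,\lambda_1]=\frac{D'(\lambda_1)}{\lambda_1-\lambda}.
\]
The second of these gives an imaginary coefficient in Eq.~(\ref{avg}), and so only shifts frequencies. The third occurs when $\lambda,\lambda_1,\lambda_3$ form an arithmetic progression.

\emph{Step 3: the choice of modes.} Let $\nu_1,\dots,\nu_n$ be rationally independent. Let $Z$ consist of the points $i\nu_l$, with amplitudes $X_l$, and of the points $i(2\nu_j-\nu_l)$ for which $C_{lj}\ne0$, with amplitudes $Y_{lj}$.

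The only nonconstant three-term progressions in $Z$ are $i\nu_l,\ i\nu_j,\ i(2\nu_j-\nu_l)$ and their reversals. Indeed, by parity the endpoints must be $i(2\nu_{j'}-\nu_l)$ and $i(2\nu_j-\nu_l)$ with the same $l$, where we allow $j$ or $j'$ to equal $l$. Their midpoint $i(\nu_j+\nu_{j'}-\nu_l)$ belongs to $Z$ only if $l\in\{j,j'\}$.

For a small $\eta>0$, we prescribe
\begin{equation}\label{data}
(D',D'',\gamma_\lambda)=
\begin{cases}
(1,\ 2c_l,\ \gamma_l)&\text{at }\lambda=i\nu_l,\\[2pt]
\big(-\eta/[C_{lj}(\nu_j-\nu_l)^2],\ 0,\ -1/\eta\big)&\text{at }\lambda=i(2\nu_j-\nu_l).
\end{cases}
\end{equation}
Equation (\ref{avg}) becomes
\begin{align*}
\dot X_l&=(\gamma_l+c_l|X_l|^2+iS_l)X_l+\sum_j\frac{X_j^2\bar Y_{lj}}{i(\nu_j-\nu_l)},\\
\eta\dot Y_{lj}&=(-1+i\eta S_{lj})Y_{lj}-iC_{lj}(\nu_j-\nu_l)X_j^2\bar X_l .
\end{align*}
Here $S_l$ and $S_{lj}$ are real linear combinations of the squared moduli, with coefficients independent of $\eta$. As $\eta\to0$, the fast variables settle at $Y_{lj}=-iC_{lj}(\nu_j-\nu_l)X_j^2\bar X_l$. The sum in the first equation then equals $\sum_jC_{lj}|X_j|^4X_l$. So the moduli $r_l=|X_l|$ obey Eq.~(\ref{net}), and the phases form a torus extension of it. Lemmas (b) and (c) give a $k$-chaotic attractor for some $\eta>0$, which we fix.

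\emph{Step 4: the choice of $D$.} By Lemma (a), the derivatives in Eq.~(\ref{data}) need only be attained approximately. Hermite interpolation gives a polynomial $H_0$ with $H_0(0)=0$ such that
\[
(\zeta+1)^{1-|Z|}\,e^{H_0(1/(\zeta+1))}\prod_{\lambda\in Z}(\zeta-\lambda)
\]
attains them exactly. Replace $e^{H_0}$ by $(1+H_0/M)^M$. Since $H_0(1/(\zeta+1))$ is bounded for $\re\zeta\ge0$, this creates no zeros there when $M$ is large. The resulting rational function is $\zeta+d_0+O(1/\zeta)$ at infinity. Multiplying it by $1-d_0/(\zeta+M')$, with $M'$ large, removes the constant term. Finally, split the multiple pole at $-1$ into nearby simple poles with the same sum. The result has the form (\ref{D}). It has stable zeros, as Step 2 requires, because the sum of its zeros equals the sum of its poles.
\end{proof}

\subsection{Keeping a Single Peak}

At $\omega=\pm(\omega_1+\eps\xi/\sigma)$, the group $\pm$ in Eq.~(\ref{narrow}) contributes $(\eps\sigma/\pi)\re G_\pm(i\xi)$ to the density. Its slope with respect to $\omega$ is
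\[
\mp\frac{\sigma^2}{\pi}\im G_\pm'(i\xi),
\]
which does not tend to zero with $\eps$. Both resonances lie on the falling flank of $g_1$. By Eq.~(\ref{mirror}), the total density is unimodal for small $\eps$ provided that
\begin{equation}\label{slope}
\inf_\xi\im G_+'(i\xi)>-\delta_0,\qquad \sup_\xi\im G_-'(i\xi)<\delta_0,\qquad
\delta_0=\frac{\pi}{2\sigma^2}\min_\pm|g_1'(\pm\omega_1)| .
\end{equation}

Take $D$ from Proposition \ref{design} and put $\Phi=E'\,(D-\zeta)/W_+$. The choice $G_+=\Phi$, $G_-=0$ gives chaos, but may violate Eq.~(\ref{slope}). We therefore add a steep descent at each resonance, in such a way that their linear effects cancel.

Since $W_+/W_-$ is not negative, there is a complex number $\varpi$ with $\im(\varpi/W_+)>0$ and $\im(\varpi/W_-)>0$. Scale it so that $\im(\varpi/W_+)\ge\sup_\xi|\Phi'(i\xi)|$. Define
\[
G_+=\Phi+\frac H{W_+},\qquad G_-=-\frac H{W_-},\qquad
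H(\zeta)=-\frac\varpi M\sum_{l=1}^M\frac{L_l^2}{\zeta+L_l},\qquad L_l=2^lL .
\]
In Eq.~(\ref{loc}), the terms coming from $H$ are cancelling pairs with $\sum|w|/m^3\le|\varpi/E'|/L$.

For real $t$, the number $(1+it)^{-2}$ is $1+O(|t|)$ when $|t|\le1$ and $O(t^{-2})$ when $|t|\ge1$. Summing geometric series, we obtain
\[
H'(i\xi)=\varpi\Big[\frac{\#\{l:L_l>|\xi|\}}M+O\Big(\frac1M\Big)\Big]
\]
uniformly in $\xi$ and $L$. Consequently $\im G_-'\le O(1/M)$ for all $\xi$. For $|\xi|\le L$ the fraction equals one, so $\im G_+'\ge-O(1/M)$. For $|\xi|>L$ we have $\im G_+'\ge-|\Phi'(i\xi)|-O(1/M)$, and $\Phi'(i\xi)\to0$ as $|\xi|\to\infty$.

Thus, for large $M$ and $L$, both Eq.~(\ref{slope}) and the hypothesis of Proposition \ref{design} hold. The small change of the $w_j$ required by that proposition preserves Eq.~(\ref{slope}). Proposition \ref{local} now gives a symmetric unimodal density $g_2$ for which Eq.~(\ref{oa}) has a $k$-chaotic attractor in the open polydisc, with $\arg\kappa$ close to $-\varphi$.

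\subsection{Removing the Phase Lag}\label{lag}

We adjust the lag by adding a very broad component to $g_2$. Broad components were used to study small lags in Ref.~\cite{OW16}. Let $T>0$ and
\[
Q(\zeta)=\sum_{m=1}^3\frac{q_m}{\zeta+m}
=T\Big[\frac1{\zeta+1}+i\delta\Big(\frac5{\zeta+1}-\frac{32}{\zeta+2}+\frac{27}{\zeta+3}\Big)\Big].
\]
The expression in parentheses has zero total weight and zero derivative at $\zeta=0$, where its value is $-2$. Its contribution to $\re Q(i\omega)$ is therefore odd, $O(\omega^3)$ at the origin, and $O(\omega^{-3})$ at infinity. It follows that $\re Q(i\omega)$ is unimodal with peak $0$ for small real $\delta$. Also $Q(0)=T(1-2i\delta)$.

Add the poles $m/\eps-i\omega_0$ with weights $q_m/\eps$. The new density is
\[
g_2(\omega)+\pi^{-1}\re Q(i\eps(\omega-\omega_0)).
\]
It is unimodal, since both terms are unimodal with peak $\omega_0$. Replace $\kappa$ by $\kappa'=\kappa+Q(0)$, and write the three new variables as $\eps y_m$. Then
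\[
\eps\dot y_m=-my_m+u+O(\eps),\qquad \kappa'u=\sum_jp_ja_j+\sum_mq_my_m .
\]
At the fast equilibrium $y_m=u/m$, we recover $\kappa u=\sum p_ja_j$. The fast eigenvalues are the roots of $Q(\zeta)=\kappa'$. They are stable, because the maximum principle gives $\re Q\le T<\re\kappa'$ for $\re\zeta\ge0$. By Lemma (c), the $k$-chaotic attractor persists for small $\eps$, now with lag $\arg\kappa'$.

\emph{Case (B).} For $\alpha<0$, start with $\varphi>\max(|\alpha|,\pi/4)$. Take $\delta=0$ and choose $T$ so that $\arg(\kappa+T)=\alpha$. The density is symmetric, and a rotating frame centers it at zero. The reflection $(\theta,\omega)\to(-\theta,-\omega)$ gives the case $\alpha>0$.

\emph{Case (A).} Take $\delta<0$ and $T=\im\kappa/(2\delta)$. Then $\kappa'=T+\re\kappa$ is real and positive, so $\alpha=0$. Let $P_2$ be the mass of $g_2$. In the frequency variable $\tilde\omega=\eps(\omega-\omega_0)$, the probability density and the coupling are
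\[
\frac{g_2(\omega_0+\tilde\omega/\eps)+\pi^{-1}\re Q(i\tilde\omega)}{T+\eps P_2},\qquad
K=\frac{2(T+\eps P_2)}{T+\re\kappa}.
\]
As $\delta\to0$ we have $T\to\infty$. The density then tends to $1/[\pi(1+\tilde\omega^2)]$, uniformly and in $L^1$, and $K\to2$.

\emph{Case (C).} Take $g$ and $K$ from case (A). Use the even density $[g(\omega-L)+g(-\omega-L)]/2$ and the coupling $2K$. The poles are $\mu_j-iL$ and $\bar\mu_j+iL$. In the time $Lt$, Eq.~(\ref{oa}) has the form of Lemma (d) with $\eps=1/L$, and the two groups rotate in opposite directions. Averaging removes the terms that couple them. It leaves the product of the system of case (A) and its complex conjugate, which has a $2k$-chaotic attractor.

It remains to count the peaks. Being positive and rational, $g$ is strictly convex outside some interval $[-R,R]$. For $\omega>0$, the slope of the new density has the sign of $g'(\omega-L)-g'(-\omega-L)$. This is positive for $\omega<L-R$ by convexity, and negative for $\omega>L+R$. In between, the second term is $C^1$-small for large $L$, so there is exactly one zero. Hence there are exactly two peaks.

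In all three cases, persistence under changes of the parameters follows from Lemma (a). Together with the Appendix, this proves the Theorem.

\section{Discussion}

We have shown that macroscopic chaos in the infinite Kuramoto network requires neither modulation, nor a phase lag, nor more than one peak. The exclusion of chaos for two peaks in Refs.~\cite{SB11,SG19} depends on the particular distributions and reductions used there, and does not extend to all symmetric bimodal densities. The number of peaks places no bound on the number of positive Lyapunov exponents.

The mechanism has two ingredients. First, an oscillation of a partially locked state resonates with drifting oscillators on both sides of the locked group. A monotone density can be shaped at these two places so that the net response is essentially arbitrary. Second, the resulting weakly unstable modes interact as in a parametric amplifier. One mode pumps another through a damped third mode, and such interactions can be assembled into a network that imitates a prescribed flow.

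The result has limits. It is an existence proof with several nested small parameters. The chaotic fluctuations do not vanish as $N\to\infty$, but they are small and slow, and we have not estimated the parameter ranges in which they occur. The attractors are not claimed to be transitive or global. The closeness to the Lorentzian in case (A) is not closeness of derivatives. Finally, we do not settle the fully classical case of an even unimodal density with zero lag. There the partially locked state is linearly stable \cite{DF18}, so the Hopf point on which our construction rests is not available.

\section{Appendix}

\subsection{Proof of the Lemma}

We use the cone criterion \cite{HPS77,KH95}. Suppose that over a compact invariant set the derivative of a map has two diagonal blocks, the first expanding by at least $e^{\Gamma_1T}$ and the second by at most $e^{\Gamma_2T}$. If the off-diagonal blocks are small enough, there is a unique invariant splitting nearby, with almost the same rates. We also use the following fact. If a connected group commutes with a map or flow, it preserves each attractor, since elements near the identity send the attractor to a compact invariant set in its basin. It also preserves the splitting, which is determined by growth rates.

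For (a), fix a large $T$. The time-$T$ map of a nearby system has an attractor close to $\Lambda_0$, and the cone criterion applies to it. By the fact just noted, this attractor and its splitting are invariant under the flow.

For (b), the derivative is block triangular, and it is the identity along the torus. Rescaling the metric on the torus makes the off-diagonal block small.

For (c), Fenichel's theorem \cite{Fenichel79} gives an attracting invariant graph close to that of $y_0$, on which the vector field tends to $f_0$ in $C^1$. We apply (a) on this graph. The contracting transverse directions are then included by the triangular argument used for (b).

For (d), let $\mathbb T$ be the closure of the group $e^{Bt}$ on the range of $\Pi$. This torus commutes with $f_0$, so it preserves $\Lambda_0$ and its splitting. Choose a $\mathbb T$-invariant norm and a $\mathbb T$-invariant neighborhood of $\Lambda_0$, and fix a large $T$. Write $Y=(x,y)$, with $y$ the stable component. Variation of constants gives $y(t)=e^{Bt}y(0)+O(\eps)$ for $t\le T/\eps$, and likewise for its derivatives with respect to the initial data. Apply first-order averaging \cite{SVM07} to $e^{-Bt}x$ and to its variational equation. This shows that the time-$T/\eps$ map is
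\[
(x,y)\mapsto\big(e^{BT/\eps}\phi^T(x),\,0\big)+o(1)\quad\text{in }C^1,
\]
where $\phi^t$ is the flow of $f_0$. The trapping and cone conditions hold uniformly when $\phi^T$ is composed with elements of $\mathbb T$. We conclude as in (a).

\subsection{The Full Network}

Here $P=1$. For a bounded continuous $u(t)$, let $M^\omega_{t_0,t}$ be the solution map of Eq.~(\ref{ric}). It is a M\"obius map that depends analytically on $\omega$, and for real $\omega$ it transports the phases $e^{i\theta}$ \cite{MMS09}. For $\Delta=\im\omega>0$, the vector field is an infinitesimal isometry of the hyperbolic metric $|da|/(1-|a|^2)$ plus the term $-\Delta a$. That term changes the logarithm of the length element at the rate $-\Delta(1+|a|^2)/(1-|a|^2)$. Hence $M^\omega_{t_0,t}$ contracts hyperbolic distances by at least the factor $e^{-\Delta(t-t_0)}$. This is a form of the attraction mechanism of Ref.~\cite{OA09}.

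Two orbits in $\Lambda$ with the same $z(t)$ stay a bounded hyperbolic distance apart as $t\to-\infty$. By contraction they coincide.

Given an orbit in $\Lambda$, define $a(\omega,t)=\lim_{t_0\to-\infty}M^\omega_{t_0,t}(0)$ for $\im\omega>0$. The damping keeps these solutions at a bounded hyperbolic distance from $0$, so the limit exists locally uniformly. It is analytic, bounded by one, and equal to $a_j(t)$ at $\omega=i\mu_j$. Its boundary values solve Eq.~(\ref{ric}) for almost every real $\omega$. The Poisson measures with these first moments (point masses where $|a|=1$) form a weak solution of Eq.~(\ref{pde}) with mean field $\sum p_ja_j(t)$.

Now fix $r<1$ close to one. Let $F_*\in L^1$ be $g$ times the Poisson kernel with first moment $ra(\omega,0)$. Let $F_0$ be any initial density with marginal $g$, and let $M$ be generated by its own solution of Eq.~(\ref{pde}), which exists for all $t\ge0$ \cite{DF18}. Put $\tilde a_j(t)=M^{i\mu_j}_{0,t}(ra_j(0))$. The Poisson formula and residues give
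\[
z(t)=\sum_jp_j\tilde a_j(t)+e(t),\qquad
e(t)=\iint M^\omega_{0,t}(e^{i\theta})\,(F_0-F_*)\,d\theta\,d\omega ,
\]
so that $|e(t)|\le\|F_0-F_*\|_{L^1}$ for all $t\ge0$.

Moreover, $e(t)\to0$. To see this, note that $F_0-F_*$ has zero mean in $\theta$. By Wiener's theorem on translates, it is an $L^1$-limit of finite linear combinations of terms $e^{in\theta}/[1+(\omega-\omega')^2]$ with $n\ne0$. For such a term the integral is zero if $n>0$. If $n<0$, it is a constant times the Taylor coefficient of order $|n|$ of $M^{\omega'+i}_{0,t}$ at the origin. This coefficient is $O(e^{-t})$, by contraction and Cauchy's estimate.

Thus $(\tilde a_j)$ starts near $\Lambda$ and solves Eq.~(\ref{oa}) with a forcing that tends to zero. If $\|F_0-F_*\|_{L^1}$ is small, the forcing is also uniformly small, so the solution remains in a trapping neighborhood of $\Lambda$. It therefore approaches $\Lambda$, as the Theorem states.

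\end{document}
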